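\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\VV}{\mathbb V}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fu}{\mathfrak u}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathcal B}
\newcommand{\Haus}{\mathscr H}
\newcommand{\m}{\mathsf m}
\newcommand{\D}{\mathsf D}
\newcommand{\M}{\mathsf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\tot}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\supp}{supp}
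\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Densities and dimension of $\mathscr A$-free measures in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Philippis, Gervani, Massaccesi and Vittone proved that the polar of the singular part of an $\A$-free measure on a Carnot group lies in the hypoelliptic wave cone. We show that this is the top-dimensional case of a structure theorem valid in every dimension, for operators of any order. The polar determines a homogeneous subgroup, and at almost every point the blow-ups of the measure, normalized by the dimension of that subgroup, converge to a finite multiple of its Haar measure. We also find, for every homogeneous operator and every polar, the optimal lower bound for the local dimension. Finally we prove a converse for the hypoelliptic wave cone, and use it to show that absolute continuity can fail at the optimal dimension.
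\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear PDE restricts the directions in which a vector measure can concentrate. In $\RR^d$, De Philippis and Rindler \cite{DPR} proved that the polar of the singular part lies in the wave cone. Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR} refined this to a hierarchy of cones, one for each dimension. In Carnot groups, the first of these results was obtained for the horizontal divergence in \cite{DMMPR}, and for general operators by De Philippis, Gervani, Massaccesi and Vittone \cite{DGMV}, who deduced the rank-one theorem from it.

To state their theorem, let $\GG$ be a Carnot group with Lie algebra $\g$, horizontal basis $X_1,\dots,X_\rho$ and homogeneous dimension $Q$. For $k\ge1$ and constant real matrices $A_I$ with $m$ columns, put
\[
\A=\sum_{|I|\le k}A_IX^I,\qquad \A^k=\sum_{|I|=k}A_IX^I,\qquad
\B_\lambda\varphi=\A^k(\lambda\varphi)\quad(\lambda\in\RR^m),
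\]
where $X^I=X_{i_1}\cdots X_{i_{|I|}}$. The \emph{hypoelliptic wave cone} $\Lambda^H_\A$ consists of the $\lambda$ for which $\B_\lambda^*\B_\lambda$ is not hypoelliptic. By \cite[Theorem 1.2]{DGMV}, if $\A\mu=0$, then the polar $\frac{d\mu}{d|\mu|}$ lies in $\Lambda_\A^H$ at $|\mu^s|$-almost every point.

We describe what happens inside this cone. Set
\begin{equation}\label{defv}
\fv_\lambda=\left\{Z\in\g:\
\begin{array}{l}\text{every }\tau\in\mathscr S'(\GG)\text{ with }\B_\lambda\tau=0\\
\text{is annihilated by some power of }Z\end{array}\right\}.
\end{equation}
This is a graded subalgebra (Lemma \ref{subalgebra}). We call $\VV_\lambda=\exp\fv_\lambda$ the \emph{Liouville subgroup} of $\lambda$ and denote its homogeneous dimension by $q(\lambda)$. Write $T^{x,r}(y)=\delta_{1/r}(x^{-1}y)$.

\begin{theorem}[Structure theorem]\label{main}
Let $\Omega\subset\GG$ be open, and let $\mu$ be an $\RR^m$-valued Radon measure on $\Omega$ such that $\A\mu$ vanishes or, more generally, is a Radon measure. For $|\mu|$-a.e.\ $x$, with $\lambda=\frac{d\mu}{d|\mu|}(x)$, there is $\theta\in[0,\infty)$ such that
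\[
r^{-q(\lambda)}\,T^{x,r}_\#\mu\ \overset{*}{\rightharpoonup}\
\theta\,\lambda\,\Haus^{q(\lambda)}\llcorner\VV_\lambda\qquad\text{as }r\downarrow0 .
\]
\end{theorem}

One has $q(\lambda)=Q$ exactly when $\lambda\notin\Lambda^H_\A$ (Proposition \ref{compute}). The theorem of \cite{DGMV} thus follows from the finiteness of $\theta$ in the case $q(\lambda)=Q$.

If $\KK$ is a homogeneous normal subgroup, $\A^k$ induces an operator on $\GG/\KK$; let $q_\KK(\lambda)$ be the corresponding dimension. For $\ell=1,\dots,Q$ define
\[
\Lambda^\ell_\A=\{\lambda:\ q_\KK(\lambda)<\ell\text{ for all such }\KK\},
\qquad\text{so that}\qquad
\Lambda^1_\A\subset\dots\subset\Lambda^Q_\A=\Lambda^H_\A .
\]

\begin{corollary}\label{cones}
Let $\mu$ be as in Theorem \ref{main} and let $E\subset\Omega$ be a Borel set.
\begin{enumerate}
\item[(a)] If $\Haus^\ell(E)=0$, then $\frac{d\mu}{d|\mu|}\in\Lambda_\A^\ell$ at $|\mu|$-a.e.\ point of $E$.
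\item[(b)] If $E$ has $\sigma$-finite $\Haus^\ell$ measure, then $q(\frac{d\mu}{d|\mu|})\le\ell$ at $|\mu|$-a.e.\ point of $E$. At almost every point of $E$ where equality holds, $\theta>0$.
\end{enumerate}
\end{corollary}

In $\RR^d$ these are the cones of \cite{ADHR}, where (a) is proved even for the integral-geometric measure. A positive finite density together with a unique flat tangent, as in (b), is what $\mathscr P_\ell$-rectifiability requires; see \cite{AM}.

Our second result gives the optimal dimension for every polar. Let
\[
\kappa(\lambda)=\inf\{\dim_H E:\ \tau(E)>0\text{ for a tempered measure }\tau\ge0\text{ with }\B_\lambda\tau=0\}.
\]

\begin{theorem}[Optimal dimension]\label{dimension}
If $\mu$ is as in Theorem \ref{main}, then
\[
\liminf_{r\downarrow0}\frac{\log|\mu|(B(x,r))}{\log r}\ \ge\
\kappa\Big(\frac{d\mu}{d|\mu|}(x)\Big)\qquad\text{for $|\mu|$-a.e.\ }x .
\]
\end{theorem}

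When $\A=\A^k$, the measures $\lambda\tau$ are $\A$-free, so $\kappa$ cannot be increased at any unit vector $\lambda$. Theorem \ref{main}, applied to the same measures, gives $q\le\kappa$. Equality holds whenever $\B_\lambda$ is a hypoelliptic system on a homogeneous subgroup (Proposition \ref{compute}), for instance for degenerate Fokker--Planck operators (Example \ref{FP}). In these cases Theorem \ref{main} gives absolute continuity at the optimal dimension.

It is natural to hope that absolute continuity with respect to $\Haus^{\kappa(\lambda)}$ always holds. This is false, because the top cone is optimal among all conditions that depend only on $\B_\lambda$.

\begin{theorem}[Converse]\label{converse}
\begin{enumerate}
\item[(a)] A vector $\lambda\ne0$ belongs to $\Lambda_\A^H$ if and only if there is a non-zero singular real measure $\nu$ with $\A^k(\lambda\nu)=\sum_{|I|\le k}X^If_I$ for some $f_I\in L^1$.
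\item[(b)] On $\mathbb H^1\times\RR$ there are an operator $\A$, a unit vector $\lambda$ with $\kappa(\lambda)=Q$, and an $\A$-free measure whose singular part is non-zero and has polar $\pm\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have no closed formula for $\kappa(\lambda)$ in general. When $q(\lambda)<\kappa(\lambda)$, we do not characterize the operators for which absolute continuity holds at $\kappa(\lambda)$. In particular, we do not know whether one can always take $f_I=0$ in Theorem \ref{converse}(a).
\end{remark}

Let us describe the proof of Theorem \ref{main}. The Euclidean argument of \cite{ADHR} projects the measure onto a plane, but $\VV_\lambda$ need not be a quotient of $\GG$. Flat blow-ups do not suffice either: vertical curves in $\mathbb H^1$ can be $\Haus^2$-null \cite{Ko}. Moreover, for $k>1$ the subgroup $\VV_\lambda$ need not contain any horizontal curve.

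We measure the distance of $|\mu|$ from homogeneous polynomial graphs over a Liouville subgroup by a variant of Tolsa's $\alpha$-numbers \cite{To}. We then let the centre of the ball move by a Metropolis chain preserving $|\mu|$. Along this chain a suitably smoothed density is a supermartingale, up to errors quadratic in $\alpha$. Two compactness arguments bound these errors by a square function of the polar and a small fraction of the decrease of the density itself. Martingale convergence concludes the proof. Neither singular integral estimates nor the theorem of \cite{DGMV} are used.

In $\RR^d$, positive scalar solutions were used for dimension estimates by Arroyo-Rabasa \cite{AR} and Stolyarov \cite{St}. The corresponding problem in a martingale model was solved by Ayoush, Stolyarov and Wojciechowski \cite{ASW}. These are the closest predecessors of Theorem \ref{dimension}.

\medskip
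\noindent\textbf{Plan of the paper.}
Section \ref{sec2} fixes notation and Section \ref{sec3} studies the Liouville subgroup. Theorem \ref{main} and Corollary \ref{cones} are proved in Section \ref{sec4}, Theorem \ref{dimension} in Section \ref{sec5}, and Theorem \ref{converse} in Section \ref{sec6}. Two measure-theoretic lemmas are proved in Appendix \ref{app}.

\section{Preliminaries in Carnot groups}\label{sec2}

\subsection{Notation and classical facts}
We identify $\GG$ with $\g=\g_1\oplus\dots\oplus\g_s$, so that $x^{-1}=-x$. Balls and Hausdorff measures refer to a homogeneous left-invariant distance $d$, and $B_r=B(0,r)$. For a distribution $\tau$ put
\[
\|\tau\|_R=\sup\{|\tau(\varphi)|:\ \varphi\in C_c^\infty(B_R),\ \|\varphi\|_{C^2}\le1\}.
\]
We use the following facts, valid on any graded group.
\begin{itemize}
\item[(P)] A distribution is a polynomial if and only if all sufficiently long products of left-invariant vector fields annihilate it. The same holds with right-invariant fields. See \cite[\S1.C]{FS}.
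\item[(R)] A homogeneous left-invariant operator $P$ is hypoelliptic if and only if $\Pi(P)$ is injective on smooth vectors for every non-trivial irreducible unitary representation $\Pi$ \cite{HN}.
\item[(L)] If such an operator and its transpose are hypoelliptic, its tempered solutions are polynomials \cite{Ge}.
\end{itemize}
We also use the standard density estimates, which hold in any metric space. If $\limsup_{r\to0}r^{-t}\nu(B(x,r))\le c$ on $E$, then $\nu(E)\le Cc\,\Haus^t(E)$. If this upper limit is at least $c>0$ on a compact set $E$, then $\Haus^t(E)<\infty$.

\subsection{Localization and good scales}
Theorems \ref{main} and \ref{dimension} and Corollary \ref{cones} are local. After multiplying by a cut-off function, we assume in their proofs that $\mu\neq0$ is a finite measure on $\GG$ and that
\begin{equation}\label{pde}
\A^k\mu=\sum_{|I|<k}X^I\sigma_I
\end{equation}
with finite measures $\sigma_I$. We write $\nu=|\mu|$, $f=d\mu/d\nu$ and $\sigma=\sum|\sigma_I|$. For every $\lambda$,
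\begin{equation}\label{scaled}
\B_\lambda T^{x,r}_\#\nu=\A^kT^{x,r}_\#(\lambda\nu-\mu)+\sum_{|I|<k}r^{k-|I|}X^IT^{x,r}_\#\sigma_I .
\end{equation}
Put $N(x,r)=\sup_{t\ge1}t^{-Q-1}\nu(B(x,tr))$. Given $\lambda_0\in\RR^m$, we call $(x,r)$ \emph{$n$-good} if $r\le1$ and
\[
\int_{B(x,nr)}|f-\lambda_0|\,d\nu+r\,\sigma(B(x,nr))\le\frac{N(x,r)}n .
\]
Suppose that $(x_n,r_n)$ is $n$-good, possibly for a different measure for each $n$, and that $N(x_n,r_n)\le Cc_n$. By \eqref{scaled}, every weak-$*$ limit of $c_n^{-1}T_\#^{x_n,r_n}\nu$ is then annihilated by $\B_{\lambda_0}$.

The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{diff}
For $\nu$-a.e.\ $x$,
\begin{equation}\label{lebesgue}
\int_{B(x,r)}|f-f(x)|\,d\nu+r\,\sigma(B(x,r))=o\big(\nu(B(x,5r))\big)\qquad\text{as }r\downarrow0 .
\end{equation}
For every $n$ there is $\varepsilon=\varepsilon(n,Q)>0$ such that $\{|f-\lambda_0|<\varepsilon\}$ is, up to a null set, a countable union of compact sets $F$ with the following property: for some $r_F>0$, the pair $(x,r)$ is $n$-good whenever $\dist(x,F)\le r\le r_F$.
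\end{lemma}

\begin{lemma}\label{square}
Let $\omega_n(x,r)$ be the minimum of $1$ and
\[
\frac1{N(x,r)}\Big(\inf_{|\lambda|\le1}\|T_\#^{x,r}(\mu-\lambda\nu)\|_n+r\,\sigma(B(x,nr))\Big).
\]
Then $\sum_{j\ge0}\int\omega_n(x,L^{-j})^2\,d\nu(x)<\infty$ for all $n\geq1$ and $L>1$.
\end{lemma}

\section{Liouville subgroups and hypoellipticity}\label{sec3}

The following lemma is an instance of the Fernando--Kac argument \cite{Fe}.

\begin{lemma}\label{subalgebra}
The set $\fv_\lambda$ in \eqref{defv} is a graded subalgebra. Every tempered solution of $\B_\lambda\tau=0$ is annihilated by all sufficiently long products of its elements.
\end{lemma}

\begin{proof}
Let $M$ be the $U(\g)$-module generated by the tempered solutions. Each $\operatorname{ad}Z$ is locally nilpotent on $U(\g)$, so $\fv_\lambda$ is the set of $Z$ acting locally nilpotently on $M$. If $Z,Z'\in\fv_\lambda$, then $e^{t\operatorname{ad}Z}Z'$ acts as $e^{tZ}Z'e^{-tZ}$ and therefore belongs to $\fv_\lambda$. Hence the span $\mathfrak k$ of $\fv_\lambda$ is a subalgebra.

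Choose a basis of $\mathfrak k$ in $\fv_\lambda$. By the Poincar\'e--Birkhoff--Witt theorem, $U(\mathfrak k)\tau$ is finite-dimensional for each $\tau\in M$. By Lie's theorem, $\mathfrak k$ acts on its complexification by triangular matrices. Their diagonal entries vanish on the basis, hence on $\mathfrak k$. This proves that $\mathfrak k=\fv_\lambda$, as well as the last assertion. Dilations preserve the space of solutions, so $\fv_\lambda$ is graded.
\end{proof}

\begin{proposition}\label{compute}
\begin{enumerate}
\item[(a)] Suppose that the components of $\B_\lambda$ lie in $U(\mathfrak k)$ for a graded subalgebra $\mathfrak k$, and that $\B_\lambda^*\B_\lambda$ is hypoelliptic on $\exp\mathfrak k$. Then $\fv_\lambda=\mathfrak k$ and $\kappa(\lambda)=q(\lambda)$.
\item[(b)] $q(\lambda)=Q$ if and only if $\lambda\notin\Lambda_\A^H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write points as products $uh$, with $h\in\mathfrak k$ and $u$ in a graded complement. Fields in $\mathfrak k$ act only on $h$. If we test a tempered solution $\tau$ against a function of $u$, we obtain a polynomial in $h$, by (L). Its degree is bounded in terms of a Schwartz seminorm controlling $\tau$. Thus $\mathfrak k\subset\fv_\lambda$. The Haar measure of $\exp\mathfrak k$ is a solution, and no power of a field transversal to $\exp\mathfrak k$ annihilates it. So $\fv_\lambda=\mathfrak k$ and $\kappa(\lambda)\le q(\lambda)$. The reverse inequality follows from Theorem \ref{main} and is not used in its proof.

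(b) One implication is (a) with $\mathfrak k=\g$. If $\lambda\in\Lambda^H_\A$, then (R) gives $\Pi$ and a smooth vector $v\ne0$ with $\Pi(\B_\lambda)v=0$. The function $x\mapsto\langle\Pi(x)v,v\rangle$ is a bounded non-constant solution. It is not a polynomial, so $\fv_\lambda\ne\g$ by Lemma \ref{subalgebra} and (P).
\end{proof}

\begin{example}\label{FP}
Let $\A\mu=\sum X_iX_j\mu_{ij}$, and let the matrix $\lambda$ have non-negative symmetric part. Then $\B_\lambda=\sum_{l\geq1} Y_l^2+Y_0$ with $Y_l\in\g_1$ and $Y_0\in\g_2$. By H\"ormander's sum-of-squares theorem, $\B_\lambda$ and $\B_\lambda^*$ are hypoelliptic on the subgroup generated by $Y_0,Y_1,\dots$, which is therefore $\VV_\lambda$. Taking $\mu_{ij}=a_{ij}\nu$, we obtain the sharp density theorem for stationary Fokker--Planck equations with degenerate Borel coefficients. In $\mathbb H^1$ the possible subgroups include the centre and the vertical planes, which are not generated by horizontal vectors.
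\end{example}

From now until the end of Section \ref{sec4} we fix $\lambda_0$. We write $\fv,\VV,q$ for $\fv_{\lambda_0},\VV_{\lambda_0},q(\lambda_0)$ and assume $q\ge1$. We fix a graded complement $\fu$ of $\fv$, possibly zero, and use variables $h\in\fv$, $u\in\fu$. Let $\m_0$ be the Lebesgue measure on $\VV$. Let $\mathscr J$ be the space of distributions $P\m_0$, where $P$ is a differential operator with polynomial coefficients.

\begin{lemma}\label{liouville}
\begin{enumerate}
\item[(a)] If $\tau\ge0$, $\B_{\lambda_0}\tau=0$ and $\tau(B_t)\le Ct^{q+1/2}$ for $t\ge1$, then $\tau$ is invariant under right translations by $\VV$.
\item[(b)] If $\tau\in\mathscr S'$ is supported in $\VV$ and $\B_{\lambda_0}\tau\in\mathscr J$, then $\tau\in\mathscr J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the coordinates $uh$, test $\tau$ against a non-negative function in $C_c^\infty(\fu)$. By Lemma \ref{subalgebra} and (P), the result is a non-negative polynomial on $\VV$. Its integral over $B_t$ is $O(t^{q+1/2})$, so it is constant.

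(b) A tempered distribution supported in $\VV$ is a finite sum $\sum_b\tau_b(h)\,\partial^b\delta_0(u)$, in the coordinates $uh$ as well as in the coordinates $hu$. In either system, it lies in $\mathscr J$ exactly when the $\tau_b$ are polynomials. By (P), this is equivalent to being annihilated by all long products of left-invariant fields from $\fv$, and also to the same property for right-invariant fields.

Let $W$ be a long product of right-invariant fields from $\fv$. Then $\B_{\lambda_0}W\tau=W\B_{\lambda_0}\tau=0$, so $W\tau\in\mathscr J$ by Lemma \ref{subalgebra}. Hence all sufficiently long right-invariant products annihilate $\tau$.
\end{proof}

\section{Structure of \texorpdfstring{$\A$}{A}-free measures}\label{sec4}

In this section, constants depend on $\GG,\A^k,\lambda_0$ and on the indicated parameters, but not on $\mu$. Accordingly, $\mu$ may vary along the sequences in the compactness arguments.

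\subsection{Polynomial graphs and test functions}
Let $\mathscr P$ be the finite-dimensional space of polynomial maps $g:\fv\to\fu$ whose component in $\g_i$ has homogeneous degree at most $i$. Let $\mathscr P_0$ be the subspace of maps commuting with dilations. Put
\[
\gamma_g(h)=h+g(h),\qquad \m_g=(\gamma_g)_\#\,dh,\qquad p_g(h+u)=u-g(h).
\]

Denote left translation of measures by $z\cdot\tau$. In each layer, the $\fv$-component of $z\gamma_g(h)$ is that of $h$ plus a polynomial in the lower layers of $h$. This change of variables is triangular with Jacobian one, and it respects the bounds on the degrees. Hence $z\cdot\m_g=\m_{z\cdot g}$ for a polynomial action of $\GG$ on $\mathscr P$.

Similarly, $\D_t\tau=t^q(\delta_t)_\#\tau$ maps $\m_g$ to $\m_{\D_tg}$, where $\D_tg=\delta_t\circ g\circ\delta_{1/t}$. The linear projection $g\mapsto\lim_{t\to0}\D_tg$ onto $\mathscr P_0$ takes the same value at $g$ and at $z\cdot g$, because $\D_t(z\cdot g)=(\delta_tz)\cdot\D_tg$.

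We need test functions that satisfy a refinement inequality and give the same mass to all nearby graphs. As is usual for refinable functions, we build them as infinite convolutions.

\begin{lemma}\label{test}
There are $L,R\ge6$, $\varepsilon_*>0$ and non-negative functions $\eta,\psi_g\in C_c^\infty(B_{R/2})$, depending smoothly on $g\in\mathscr K:=\{g\in\mathscr P_0:|g|\le\varepsilon_*\}$, with the following properties. The function $\eta$ is even, and $\eta(0),\psi_0(0)>0$. Writing
\[
\D=\D_L,\qquad \psi_g^y(z)=L^q\psi_g(\delta_L(y^{-1}z)),\qquad
\widetilde\psi_g=\int\psi_g^y\,\eta(y)\,d\m_g(y),
\]
we have, for $g,g'\in\mathscr K$:
\begin{enumerate}
\item[(a)] $\m_g(\eta)=1$, and $\m_{g''}(\psi_g)=1$ for all $g''\in\mathscr P$ with $|g''|\le2\varepsilon_*$;
\item[(b)] $\widetilde\psi_g\le\psi_g$ and $\m_g(\widetilde\psi_g)=1$;
\item[(c)] if $\tau\ge0$ is right $\VV$-invariant, then $\tau(\psi^y_{g'})\le\tau(\psi_g)$ for $y\in\supp\eta$. If moreover $\D^i\tau(\psi_0)=1$ for all $i\in\mathbb Z$, then $\tau=\m_0$.
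\end{enumerate}
\end{lemma}

\begin{proof}
Take an even probability density $\eta_0\in C_c^\infty(\fv)$ with $\eta_0(0)>0$, and an even $\zeta\in C_c^\infty(\fu;[0,1])$ equal to $1$ near $0$. Let $h_0,h_1,\dots$ be independent with density $\eta_0$. For $L\ge6$ and $g\in\mathscr P_0$ with $|g|\le1$, put
\[
Y=\gamma_g(h_0)\,z,\qquad z=\delta_{L^{-1}}\gamma_g(h_1)\,\delta_{L^{-2}}\gamma_g(h_2)\cdots .
\]
The product converges uniformly, $d(0,z)\le C/L$, and $z$ is a polynomial of degree at most $s$ in $g$ with bounded coefficients. Set $\eta(h+u)=\eta_0(h)\zeta(\delta_Lu)$, and define $\psi_g$ by
\begin{equation}\label{psi}
\int\varphi\,\psi_g\,dy=\EE\int_\fu\varphi(Yu)\,\zeta(u)\,du .
\end{equation}
For fixed $z$, the map $(h,u)\mapsto y=\gamma_g(h)zu$ is a triangular polynomial bijection with Jacobian one. Thus $\psi_g(y)=\EE[\eta_0(h)\zeta(u)]$, where $(h,u)$ is a polynomial in $(y,z,g)$. So $\psi_g(y)$ is smooth in $(g,y)$, and $R$ can be chosen independently of $L$.

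If $y=\gamma_{g''}(h')$, the map $h'\mapsto h$ is again triangular with Jacobian one. Therefore
\[
\m_{g''}(\psi_g)=\EE\int\eta_0(h)\,\zeta\big(u(h,z,g,g'')\big)\,dh\le1\qquad\text{for all }g''\in\mathscr P .
\]
For $g=g''=0$ we have $z\in\VV$ and $u=0$. Hence equality holds for $|g|,|g''|\le\varepsilon'$, with $\varepsilon'>0$ independent of $L$.

As $L\to\infty$, the supports of the $\psi^y_{g'}$, $y\in\supp\eta$, lie in shrinking neighbourhoods of $\supp\eta_0\subset\VV$. Fix $L$ so large that every coset $u\VV$ meeting one of them is the graph of a map of norm at most $\varepsilon'$, that $\psi_0(0)>0$, and that $\zeta\circ\delta_L\le\zeta$. Then fix $\varepsilon_*\le\varepsilon'/2$ so small that
\[
\zeta(\delta_Lg(h))=1,\qquad|\D(\gamma_g(h)^{-1}\cdot g)|\le\varepsilon'
\qquad(g\in\mathscr K,\ h\in\supp\eta_0).
\]
This gives (a) and $\m_g(\widetilde\psi_g)=1$. Since $\delta_Lz$ has the law of $Y$, the function $\widetilde\psi_g$ is given by \eqref{psi} with $\zeta\circ\delta_L$ in place of $\zeta$. This proves (b).

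In (c) we have $\tau=\int_\fu u\cdot\m_0\,d\varrho(u)$ for a Radon measure $\varrho\ge0$, and the inequality holds coset by coset by the choice of $L$. The function $u\mapsto(u\cdot\m_0)(\psi_0)\in[0,1]$ has compact support and equals $1$ near $0$. So $\D^i\tau(\psi_0)$ tends to $\varrho(\{0\})$ as $i\to\infty$ and to $\varrho(\fu)$ as $i\to-\infty$. The last claim follows.
\end{proof}

\subsection{Densities and flatness}
For $j\in\mathbb Z$ let $r_j=L^{-j}$ and $\nu_{x,j}=r_j^{-q}T_\#^{x,r_j}\nu$. Define
\begin{equation}\label{Theta}
\theta_j(x)=\nu_{x,j}(\psi_0),\qquad
\Theta_j=\sup_{i\ge0}L^{-i/2}\theta_{j-i}=\max\{\theta_j,L^{-1/2}\Theta_{j-1}\}.
\end{equation}
The number $\Theta_j(x)$ is comparable to $\sup_{t\ge1}t^{-q-1/2}\nu_{x,j}(B_t)$. In particular $N(x,r_j)\le Cr_j^q\Theta_j(x)$, and
\begin{equation}\label{harnack}
\begin{gathered}
L^{-i/2}\Theta_j\le\Theta_{j+i}\le CL^{qi}\Theta_j\quad(i\ge0),\\
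\Theta_j(x')\le C\Theta_j(x)\quad\text{if }d(x,x')\le3Rr_j .
\end{gathered}
\end{equation}
Next, let
\[
\alpha_j(x)=\min_{g\in\mathscr K}\Big\|\frac{\nu_{x,j}}{\Theta_j(x)}-\m_g\Big\|_R\le C,
\]
and let $g_j(x)$ be a Borel choice of minimizer. The density adapted to this graph is
\[
\vartheta_j(x)=\nu_{x,j}(\psi_{g_j(x)}),\qquad\Xi_j=\max\{\vartheta_j,\Theta_j/2\}.
\]
By Lemma \ref{test}(a), each of $\theta_j,\theta_{j+1},\vartheta_j,\Xi_j$ equals $(1+O(\alpha_j))\Theta_j$. Hence there is $c_*>0$ such that, at points where $\alpha_j\le c_*$, we have $\Theta_{j+1}=\theta_{j+1}$ and
\begin{equation}\label{flat}
\alpha_{j+1}\le C\alpha_j,\quad\Xi_j=\vartheta_j,\quad\Xi_{j+1}=\vartheta_{j+1},\quad|\Xi_{j+1}/\Xi_j-1|\le C\alpha_j .
\end{equation}
Finally, put
\[
\M_j\phi(x)=\frac1{r_j^q\Theta_j(x)}\int_{B(x,3Rr_j)}\phi\,d\nu,\qquad\text{so that }\M_j1\le C .
\]

\begin{lemma}\label{compare}
Let $i\ge0$, $y\in B_{R-1}$, $x'=x\delta_{r_j}y$, $g=g_j(x)$ and $g'=g_{j+i}(x')$. Then
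\[
\Big|\frac{\Theta_{j+i}(x')}{\Theta_j(x)}-1\Big|+|y\cdot g'-g|+|g'-g|+|p_g(y)|\le C_i\big(\alpha_j(x)+\alpha_{j+i}(x')\big).
\]
\end{lemma}

\begin{proof}
Let $e=\alpha_j(x)+\alpha_{j+i}(x')$, $c=\Theta_j(x)/\Theta_{j+i}(x')$ and $g''=\D^i(y^{-1}\cdot g)$. The quantities $c$, $1/c$ and $|g''|$ are at most $C_i$. Since $\nu_{x',j+i}=\D^i(y^{-1}\cdot\nu_{x,j})$, we have $\|\m_{g'}-c\,\m_{g''}\|_1\le C_ie$.

Fix $0\le\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and test with $\chi\,\langle p_{g''},(g'-g'')(h)\rangle$. This gives
\[
\int\chi(\gamma_{g'}(h))\,|g'(h)-g''(h)|^2\,dh\le C_ie\,|g'-g''|.
\]
As $\mathscr P$ is finite-dimensional, $|g'-g''|\le C_ie$. Testing with $\chi$ now gives $|c-1|\le C_ie$. Applying $y\cdot\D^{-i}$ gives $|y\cdot g'-g|\le C_ie$, and projecting onto $\mathscr P_0$ gives $|g'-g|\le C_ie$. The last term is controlled because $y$ lies on the graph of $y\cdot g'$.
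\end{proof}

Given a Borel set $S\subset\{\alpha_j\le c_*\}$, put $b(x)=\nu_{x,j}(\eta)$ and consider the kernel
\begin{equation}\label{kernel}
\one_S(x)\one_S(x')\,\frac{r_j^{-q}\,\eta(T^{x,r_j}x')}{\max\{b(x),b(x')\}}\,\nu(dx').
\end{equation}
It has mass at most one. We complete it to a Markov kernel $P_j$ by placing the remaining mass at $x$. The density in \eqref{kernel} is symmetric, so $P_j$ preserves $\nu$.

\begin{lemma}\label{markov}
If $c_*$ is small enough, then on $S$
\[
\frac{P_j\Xi_{j+1}}{\Xi_j}-1\le C\big(\alpha_j^2+\M_j(\alpha_j^2\one_S)+\alpha_j\,\M_j\one_{S^c}\big).
\]
\end{lemma}

\begin{proof}
Fix $x\in S$ and write $a,g,\Theta$ for $\alpha_j(x),g_j(x),\Theta_j(x)$. Let $\tau=\nu_{x,j}/\Theta-\m_g$ and $\Psi(y,g')=\tau(\psi_{g'}^y)$. On $B_{R/2}\times\mathscr K$ the function $\Psi$ has $C^2$ norm $O(a)$.

Let $x'=x\delta_{r_j}y\in S$ with $y\in\supp\eta$, and put $g'=g_{j+1}(x')$ and $e=a+\alpha_j(x')$. By \eqref{flat} and Lemma \ref{compare}, both $g$ and $\D(y^{-1}\cdot g)$ are within $Ce\le\varepsilon_*$ of $g'$. Lemma \ref{test}(a) gives $\m_g(\psi^y_{g'})=1$, whence
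\[
\Xi_{j+1}(x')/\Theta=1+\Psi(y,g')=1+\Psi(y,g)+O(ae).
\]
Also $b(x)=(1+O(a))\Theta$ and $b(x')=(1+O(e))\Theta$. So the law of $y$ under $P_j(x,\cdot)$ differs from $\eta\,\nu_{x,j}/\Theta$, in total variation, by at most
\[
C\big(a+\M_j(\alpha_j\one_S)(x)+\M_j\one_{S^c}(x)\big).
\]
Up to the error allowed in the statement, $P_j\Xi_{j+1}(x)/\Theta$ therefore equals
\[
1+\int\Psi(y,g)\,\eta(y)\,d(\m_g+\tau)(y)=1+\tau(\widetilde\psi_g)+O(a^2).
\]
By Lemma \ref{test}(b), $1+\tau(\widetilde\psi_g)=\nu_{x,j}(\widetilde\psi_g)/\Theta\le\Xi_j(x)/\Theta$.
\end{proof}

\subsection{Two compactness lemmas}
The first lemma says that at good scales the density almost decreases, and that it drops by a definite amount unless the measure is flat.

\begin{lemma}\label{drop}
For every $\varepsilon>0$ there is $n$ such that, if $(x,r_j)$ is $n$-good, then:
\begin{enumerate}
\item[(a)] $\Xi_{j+1}(x)$ and $\vartheta_{j+1}(x\delta_{r_j}y)$, for $y\in\supp\eta$, are at most $(1+\varepsilon)\Xi_j(x)$;
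\item[(b)] if $\alpha_j(x)>\varepsilon$, then $\Xi_{j+i+1}(x)\le(1-\frac1n)\Xi_{j+i}(x)$ for some $|i|\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take counterexamples with $n\to\infty$. Along a subsequence, $\nu_{x,j}/\Theta_j(x)$ converges to a measure $\tau$, which is right $\VV$-invariant by Lemma \ref{liouville}(a). We may assume that the points $y$ and the relevant minimizers converge too. Lemma \ref{test}(c) then gives
\[
\vartheta_{j+1}(x\delta_{r_j}y)\le\vartheta_j(x)+o(\Theta_j(x)),\qquad
\theta_{j+1}(x)\le\theta_j(x)+o(\Theta_j(x)).
\]
By \eqref{Theta}, this rules out the failure of (a).

Suppose that (b) fails. We may assume that, for all $i\in\mathbb Z$, the ratios of $\theta_{j+i},\Theta_{j+i},\vartheta_{j+i}$ to $\Theta_j$ at $x$ converge to $t_i,T_i,v_i$. By Lemma \ref{test}(c), $t_i$ decreases to a limit $t$ as $i\to\infty$, and $t_{i+1}\le v_i\le t_{i-1}$. By \eqref{Theta}, $T_i\to t$ as well. The failure of (b) means that $\max\{v_i,T_i/2\}$ is non-decreasing in $i$, so it is at most its limit $t$. Hence $t_i=t$ and $T_i\le2t$ for all $i$. Now $1=T_0=\max\{t,L^{-i/2}T_{-i}\}$ for every $i\geq1$, which forces $t=1$. By Lemma \ref{test}(c), $\tau=\m_0$. This contradicts $\alpha_j(x)>\varepsilon$.
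\end{proof}

The second lemma treats the flat scales. Put
\[
A_j^2=\sum_{i\in\mathbb Z}L^{-|i|}\big(\alpha_{j+i}^2+\M_{\min\{j,j+i\}}\alpha_{j+i}^2\big).
\]

\begin{lemma}\label{linear}
For every $\varepsilon>0$ there is $n$ such that, if $(x,r_j)$ is $n$-good and $\alpha_j(x)\le1/n$, then
\[
\alpha_j(x)\le\varepsilon A_j(x)+n\,\omega_n(x,r_j).
\]
\end{lemma}

\begin{proof}
Take counterexamples, and let $\nu_n=\nu_{x,j}/\Theta_j(x)$, $a_n=\alpha_j(x)$ and $g^n=g_j(x)$. Thus $0<a_n\to0$ and $\omega_n(x,r_j)\le a_n/n$. Below, $\Theta_i,\alpha_i,g_i,\M_i$ refer to $\nu_n$, and constants may depend on $\varepsilon$. We have $\Theta_0(0)=1$ and
\begin{equation}\label{small}
\alpha_i(0)^2+\M_{\min\{0,i\}}\alpha_i^2(0)\le CL^{|i|}a_n^2\qquad(i\in\mathbb Z).
\end{equation}

\emph{Step 1: Linearization.}
Apply Lemma \ref{compare} at consecutive scales with $y=0$ and sum a geometric series. For fixed $i$ and large $n$ this gives
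\begin{equation}\label{drift}
|\Theta_i(0)-1|+|g_i(0)-g^n|\le CL^{|i|/2}a_n .
\end{equation}
Hence $\tau_n=(\nu_n-\m_{g^n})/a_n$ satisfies $\|\D^i\tau_n\|_R\le CL^{|i|/2}$ for large $n$. Along a subsequence, $g^n\to g$ and $\tau_n$ converges in $\mathscr D'$ to a tempered distribution $\tau$ with
\begin{equation}\label{growth}
\|\D^i\tau\|_R\le CL^{|i|/2}\qquad(i\in\mathbb Z).
\end{equation}
The measures $\nu_n$ converge to $\m_g$, which is right $\VV$-invariant by Lemma \ref{liouville}(a). Its support contains $0$, hence $\VV$. So $g=0$.

Use the bound on $p_g$ in Lemma \ref{compare} at a large scale, together with \eqref{small} and \eqref{drift}. For each $t$ and large $n$ we obtain
\begin{equation}\label{height}
\int_{B_t}|p_{g^n}|^2\,d\nu_n\le C_t\,a_n^2 .
\end{equation}
Since $p_{g^n}\m_{g^n}=0$, it follows that $u_au_b\,\tau=0$ for any two coordinates $u_a,u_b$ on $\fu$. In particular $\tau$ is supported in $\VV$.

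\emph{Step 2: Identification of the limit.}
Let $\lambda_n$ attain the infimum in $\omega_n$. Then $\B_{\lambda_n}\nu_n=o(a_n)$ in $\mathscr D'$ by \eqref{scaled}. Goodness gives $(\lambda_n-\lambda_0)\nu_n\to0$, so $\lambda_n\to\lambda_0$. Therefore
\[
\B_{\lambda_0}\tau=-\lim_n a_n^{-1}\B_{\lambda_n}\m_{g^n}.
\]
In the coordinates $(h,p_{g^n})$, which converge smoothly to $(h,u)$, the distributions on the right lie in a fixed finite-dimensional subspace of $\mathscr J$. Hence $\B_{\lambda_0}\tau\in\mathscr J$, and $\tau\in\mathscr J$ by Lemma \ref{liouville}(b).

The distributions $h^a\partial^b_u\m_0$ form a basis of $\mathscr J$ in which $\D$ is diagonal, with integer powers of $L$ as eigenvalues. So \eqref{growth} forces $\D\tau=\tau$. Together with $u_au_b\tau=0$, this gives
\[
\tau=c\,\m_0+\frac d{dt}\Big|_{t=0}\m_{tv}\qquad\text{for some }c\in\RR,\ v\in\mathscr P_0 .
\]
Since $\Theta_{-1}(0)\to1$, \eqref{Theta} shows that $\nu_n(\psi_0)=\Theta_0(0)=1$ for large $n$. Thus $c=\tau(\psi_0)=0$ by Lemma \ref{test}(a).

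Put $\bar g^n=g^n+a_nv$ and $\bar\tau_n=(\nu_n-\m_{\bar g^n})/a_n$. Then $\bar\tau_n\to0$ in $\mathscr D'$. On the other hand $\bar g^n\in\mathscr K$ for large $n$, so $\|\bar\tau_n\|_R\ge1$ by the definition of $a_n$.

\emph{Step 3: Strong convergence.}
Choose $\varphi_n\in C_c^\infty(B_R)$ with $\|\varphi_n\|_{C^2}\le1$ and $\bar\tau_n(\varphi_n)\ge1/2$. Let $\xi_n$ be $\varphi_n$ minus its Euclidean mollification at a small fixed scale $t$. The mollifications form a bounded set in $C_c^\infty(B_{2R})$, so
\[
\liminf_n\bar\tau_n(\xi_n)\ge\tfrac12,\qquad\|\xi_n\|_{C^2}\le2,\qquad\|\xi_n\|_{C^1}\le Ct .
\]
Fix $i\ge1$ and let $r=L^{-i}$. Take a maximal $r/2$-separated set $\{z_l\}$ in $\VV\cap\overline B_{2R}$; it has at most $Cr^{-q}$ points. Take $\chi_l\in C_c^\infty(B(z_l,r);[0,1])$ with sum $1$ near $\VV\cap\overline B_{2R}$. By \eqref{height}, $\bar\tau_n((1-\sum\chi_l)\xi_n)\to0$.

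For large $n$, the disjoint balls $B(z_l,r/4)$ have $\nu_n$-measure at least $r^q/C$. By \eqref{small} they contain points $y_l$ with
\[
\sum_lr^q\alpha_i(y_l)^2\le Cr^{-1}a_n^2,\qquad\text{hence}\qquad\sum_lr^q\alpha_i(y_l)\le Cr^{-1/2}a_n .
\]
Let $\m^l=\Theta_i(y_l)\,\m_{y_l\cdot g_i(y_l)}$. Lemma \ref{compare} with $j=-1$ and \eqref{drift} give
$|\Theta_i(y_l)-1|+|y_l\cdot g_i(y_l)-\bar g^n|\le C_ia_n$. Therefore
\[
|(\m^l-\m_{\bar g^n})(\chi_l\xi_n)|\le C_i\,t\,a_n .
\]
The function $z\mapsto(\chi_l\xi_n)(y_l\delta_rz)$ is supported in $B_R$ and has $C^2$ norm at most $Cr^2+C_it$. By the definition of $\alpha_i(y_l)$,
\[
|(\nu_n-\m^l)(\chi_l\xi_n)|\le r^q\alpha_i(y_l)\,(Cr^2+C_it).
\]
Summing over $l$ gives $\frac12\le Cr^{3/2}+C_it$. This is false if we take $i$ large and then $t$ small.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proposition}\label{limit}
There is $\varepsilon_0=\varepsilon_0(\GG,\A^k,\lambda_0)\in(0,1)$ such that, for every $\mu$ satisfying \eqref{pde} and $\nu$-a.e.\ $x$ with $|f(x)-\lambda_0|<\varepsilon_0$, the sequence $\Theta_j(x)$ has a finite limit as $j\to\infty$. If the limit is positive, then $\alpha_j(x)\to0$.
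\end{proposition}

\begin{proof}
Assume $\nu(\GG)=1$. Let $n$ be large, to be fixed last. Take $\varepsilon_0$ and one of the sets $F$ from Lemma \ref{diff}. Put $\Omega_j=\{\dist(\cdot,F)\le r_j\}$, and choose $j_0\geq0$ so that $(x,r_j)$ is $n$-good for $j\ge j_0$ and $x\in\Omega_j$.

\emph{Step 1: Weighted sums.}
With $\beta=1/(2Q)$, let
\[
\Phi(t)=\beta^{-1}\log(1+t^\beta),\qquad w_j=\Xi_j\Phi'(\Xi_j)=\frac{\Xi_j^\beta}{1+\Xi_j^\beta}.
\]
For a uniformly bounded sequence of functions $\phi_j\ge0$ and $J\ge j_0$, put
\[
\tot{\phi_j}=\sum_{j=j_0}^J\int_{\Omega_j}w_j\phi_j\,d\nu .
\]
We write $O(1)$ for quantities bounded independently of $J$; these may depend on $\mu$. We claim that
\begin{equation}\label{shift}
\tot{\phi_{j+i}+\M_{\min\{j,j+i\}}\phi_{j+i}}\le CL^{|i|/2}\big(\tot{\phi_j}+(1+|i|)\sup_j\|\phi_j\|_\infty\big).
\end{equation}
Indeed, let $p=\min\{j,j+i\}$, $l=j+i$, $x\in\Omega_j$ and $d(x,x')\le3Rr_p$. By \eqref{harnack}, $w_j(x)\le CL^{|i|/2}w_l(x')$, and the integral of $(r_p^q\Theta_p)^{-1}$ over $B(x',3Rr_p)$ is at most $C$. Also $x'\in\Omega_{l-2|i|-C}$. A given point lies in $\Omega_{l-2|i|-C}\setminus\Omega_l$ for at most $2|i|+C$ values of $l$, and at most $|i|$ values of $l$ fall outside $[j_0,J]$. Fubini's theorem now gives \eqref{shift}.

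In particular $\tot{A_j^2}\le C\tot{\alpha_j^2}+O(1)$. By Lemmas \ref{linear} and \ref{square}, for each $\varepsilon>0$ there is $a(\varepsilon)>0$ such that, if $n$ is large in terms of $\varepsilon$,
\begin{equation}\label{flatpart}
\tot{\alpha_j^2\one_{\{\alpha_j\le a(\varepsilon)\}}}\le\varepsilon\tot{\alpha_j^2}+O(1).
\end{equation}
Let $K$ be the integer given by Lemma \ref{drop} for the threshold $a(1/2)$, and put
\[
D_j=\{\Xi_{j+1}\le(1-1/K)\Xi_j\}.
\]
For $n\ge K$, the set $\Omega_j\cap\{\alpha_j>a(1/2)\}$ is contained in $\bigcup_{|i|\le K}D_{j+i}$. So \eqref{shift} and \eqref{flatpart} with $\varepsilon=1/2$ give a constant $C_1$ such that
\begin{equation}\label{packing}
\tot{\alpha_j^2}\le C_1\tot{\one_{D_j}}+O(1).
\end{equation}

\emph{Step 2: Absorbing the errors.}
Given $\varepsilon>0$, choose $\varepsilon_1\le\min\{c_*,a(\varepsilon)\}$ so small that $D_j\cap\{\alpha_j\le\varepsilon_1\}=\emptyset$; this is possible by \eqref{flat}. Let $P_j$ be the kernel associated with $S_j=\Omega_j\cap\{\alpha_j\le\varepsilon_1\}$. For $0<\varepsilon_2\le\varepsilon_1$ and $\varepsilon_3>0$, put
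\[
E_j=C\big(\alpha_j^2\one_{S_j}+\M_j(\alpha_j^2\one_{S_j})+\varepsilon_2\M_j\one_{S_j^c}\big)+\varepsilon_3\one_{\{\alpha_j>\varepsilon_2\}} .
\]
If $n$ is large in terms of $\varepsilon_3$, then
\begin{equation}\label{step}
\frac{P_j\Xi_{j+1}}{\Xi_j}-1\le E_j-\frac1K\one_{D_j}\qquad\text{on }\Omega_j .
\end{equation}
On $D_j$ this holds because $P_j$ does not move the point. Where $\alpha_j\le\varepsilon_2$ it is Lemma \ref{markov}. Elsewhere it follows from Lemma \ref{drop}(a), since every jump lands in $S_j$, where $\Xi_{j+1}=\vartheta_{j+1}$.

By \eqref{shift} and \eqref{flatpart},
\[
\tot{E_j}\le C\big(\varepsilon+\varepsilon_2\varepsilon_1^{-2}+\varepsilon_3\varepsilon_2^{-2}\big)\tot{\alpha_j^2}+O(1).
\]
Choose $\varepsilon,\varepsilon_1,\varepsilon_2,\varepsilon_3$, in this order, so that the factor on the right is at most $1/(2KC_1)$. Then fix $n$. None of these choices depends on $\mu$.

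Let $V_j=\Phi(\Xi_j)\one_{\Omega_j}\ge0$. Points outside $\Omega_j$ do not move, and $\Omega_{j+1}\subset\Omega_j$. So the concavity of $\Phi$ and \eqref{step} give
\begin{equation}\label{super}
P_jV_{j+1}\le V_j+w_j\one_{\Omega_j}\big(E_j-K^{-1}\one_{D_j}\big).
\end{equation}
Integrate against the invariant measure $\nu$ and sum over $j$. Using \eqref{packing}, we get
\[
K^{-1}\tot{\one_{D_j}}\le\tot{E_j}+O(1)\le(2K)^{-1}\tot{\one_{D_j}}+O(1).
\]
Hence $\tot{\one_{D_j}}=O(1)$, and letting $J\to\infty$ yields
\begin{equation}\label{finite}
\sum_{j\ge j_0}\int_{\Omega_j}w_j\,(\alpha_j^2+E_j)\,d\nu<\infty .
\end{equation}

\emph{Step 3: Convergence.}
Let $(x_j)_{j\ge j_0}$ be the Markov chain with initial law $\nu$ and transitions $P_j$. Every $x_j$ has law $\nu$. So does the limit $x_\infty$, which exists and satisfies $d(x_j,x_\infty)<(R-1)r_j$. By \eqref{super} and \eqref{finite},
\[
V_j(x_j)-\sum_{j_0\le l<j}(w_lE_l\one_{\Omega_l})(x_l)
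\]
is a supermartingale bounded below by an integrable variable. Hence $V_j(x_j)$ has a finite limit almost surely.

Consider the event $x_\infty\in F$. If $x_j\notin\Omega_j$ for some $j$, the chain stays forever at that point, which is not in $F$. So on this event $x_j\in\Omega_j$ for all $j$, and almost surely $\Xi_j(x_j)\to\xi<\infty$.

If $\xi=0$, then $\Theta_j(x_\infty)\to0$ by \eqref{harnack}. If $\xi>0$, then $w_j(x_j)$ and $w_j(x_\infty)$ stay away from zero. By \eqref{finite}, $\alpha_j(x_j)$ and $\alpha_j(x_\infty)$ then tend to zero almost surely. Thus $\Theta_j(x_j)\to\xi$, and $\Theta_j(x_\infty)\to\xi$ by Lemma \ref{compare}. Since $x_\infty$ has law $\nu$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $q(f(x))=0$, the claim says that $T^{x,r}_\#\mu$ converges to the point mass $\mu(\{x\})$ at the origin, which is clear. Fix $q\ge1$. Cover $\{\lambda:q(\lambda)=q\}$ by countably many of the balls given by Proposition \ref{limit}, with centres in this set. It suffices to consider one centre $\lambda_0$ and a point $x$ at which that proposition and \eqref{lebesgue} apply and $\lambda=f(x)$ has $q(\lambda)=q$. Let $\xi=\lim\Theta_j(x)$. If $\xi=0$, the claim holds with $\theta=0$.

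Suppose $\xi>0$. For each fixed $i$ we have $\alpha_{j-i}(x)\to0$, so every subsequential limit of $\nu_{x,j}$ is $\xi\m_g$ for some $g\in\mathscr K$. By \eqref{scaled} and \eqref{lebesgue}, $\B_\lambda\m_g=0$. By Lemma \ref{liouville}(a), applied to $\lambda$, the measure $\m_g$ is right $\VV_\lambda$-invariant. It is homogeneous of degree $q=q(\lambda)$, so the Radon measure it induces on $\GG/\VV_\lambda$ is dilation invariant, and hence is a point mass at $\VV_\lambda$. Thus $\m_g$ is a Haar measure on $\VV_\lambda$.

This determines $g$, so the whole sequence $\nu_{x,j}$ converges. By homogeneity of the limit, $r^{-q}T_\#^{x,r}\nu$ converges to it as $r\downarrow0$. Finally, $r^{-q}T_\#^{x,r}(\mu-\lambda\nu)\to0$ by \eqref{lebesgue}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cones}]
(a) Let $\lambda_0$ be a unit vector with $q_\KK(\lambda_0)\ge\ell$, let $\pi:\GG\to\GG/\KK$ be the projection, and take $\varepsilon_0$ from Proposition \ref{limit} on $\GG/\KK$. By a countable covering, it suffices to show that every compact $F\subset E\cap\{|f-\lambda_0|<\varepsilon_0/4\}$ is $\nu$-null.

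For $\chi\in C_c^\infty(\GG)$, the measure $\mu'=\pi_\#(\chi\mu)$ satisfies an equation of the form \eqref{pde} on $\GG/\KK$. Its upper $\ell$-density is therefore finite at almost every point where its polar is at distance less than $\varepsilon_0$ from $\lambda_0$. Since $\Haus^\ell(\pi F)=0$,
\[
\big|\mu'-\lambda_0|\mu'|\big|(\pi F)\ge\varepsilon_0|\mu'|(\pi F).
\]
Letting $\chi\to\one_F$ in $L^1(\nu)$, we obtain the same inequality for $\mu'=\pi_\#(\mu\llcorner F)$. Its left side is then at most $\frac12\varepsilon_0\nu(F)$, and its right side is at least $\frac34\varepsilon_0\nu(F)$. So $\nu(F)=0$.

(b) The upper $\ell$-density of $\nu$ is positive at $\nu$-a.e.\ point of $E$. Now apply Theorem \ref{main}.
\end{proof}

\section{Proof of the dimension estimate}\label{sec5}

\begin{proof}[Proof of Theorem \ref{dimension}]
In this proof $r_j=2^{-j}$ and $N_j(x)=N(x,r_j)$, which is non-increasing in $j$. Fix $\lambda_0$ and $0<t'<t<\kappa(\lambda_0)$. Note that $\kappa(\lambda_0)\le Q$, since the Haar measure is a solution. By a countable covering, it suffices to find $\varepsilon_0>0$ such that the lower local dimension of $\nu$ is at least $t'$ almost everywhere on $\{|f-\lambda_0|<\varepsilon_0\}$.

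\emph{Step 1: Few bad scales.}
Call $j$ \emph{$M$-bad} for $y$ if $N_{j+i}(y)>2^{-ti}N_j(y)$ for $i=1,\dots,M$. We claim that for each $\varepsilon>0$ there is $M$ such that
\begin{equation}\label{bad}
\nu\{y\in B(z,r_j):\ j\text{ is $M$-bad for }y\}\le\varepsilon N_j(z)
\end{equation}
whenever $(z,r_j)$ is $M$-good.

Otherwise, rescale counterexamples to measures $\nu_M$ with $z=0$, $j=0$ and $N_0(0)=1$. Along a subsequence they converge to a positive tempered solution $\tau$ of $\B_{\lambda_0}\tau=0$. We may also assume that the closures of the sets in \eqref{bad} converge in the Hausdorff distance to a compact set $E$. Then $\tau(E)\ge\varepsilon$.

Let $y\in E$ be the limit of bad points $y_M$, and note that $N_0(y_M)\ge c>0$. For $M\ge i$ there is $r\ge2^{-i}$ with
\[
(1+r)^{Q+1}\ge\nu_M(B(y_M,r))\ge c\,2^{-ti}(2^ir)^{Q+1}\ge c\,r^t .
\]
The first two inequalities force $r\to0$ as $i\to\infty$, uniformly in $M$. Letting $M\to\infty$, we find arbitrarily small $r>0$ with $\tau(\overline B(y,r))\ge cr^t$. Hence $\Haus^t(E)<\infty$, which contradicts $t<\kappa(\lambda_0)$.

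\emph{Step 2: Decay of a small moment.}
Take $\varepsilon_0$ and $F$ from Lemma \ref{diff} for this $M$. Put $\Omega_j=\{\dist(\cdot,F)\le r_j\}$, so that \eqref{bad} holds for $z\in\Omega_j$ and $j\ge j_0$. Let $n>M$, and let $b_j(y)$ be the number of bad indices for $y$ in $[j,j+n)$.

We traverse this interval as in \cite{KW}: from a bad index we advance by one, and from any other index by a number $i\le M$ for which the defining inequality fails. This gives $N_{j+n}\le2^{-t(n-M-b_j)}N_j$. With $\beta=1/(tn)$, and since $2^x\le1+x$ on $[0,1]$,
\begin{equation}\label{moment}
N_{j+n}^\beta\le2^{-1+M/n}(1+b_j/n)\,N_j^\beta .
\end{equation}

Let $Z_j=\int_{\Omega_j}N_j^\beta\,d\nu$ for $j\in\mathbb Z$; this sequence is bounded and non-increasing. For $l\ge j\ge j_0$, let $z$ range over a maximal $r_l$-separated subset of $\Omega_l$. If $n$ is so large that $\beta\le1$, then \eqref{bad} gives
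\begin{align*}
\int_{\Omega_l}\one_{\{l\text{ bad}\}}N_j^\beta\,d\nu
&\le C\varepsilon\sum_zN_l(z)N_j(z)^\beta\\
&\le C\varepsilon\sum_{i\ge0}2^{-(Q+1)i}\sum_z\nu(B(z,r_{l-i}))N_j(z)^\beta
\le C\varepsilon\sum_{i\ge0}2^{-i}Z_{j-i-1},
\end{align*}
with $C=C(\GG)$. In the last step we used that the balls $B(z,r_{l-i})$ have overlap at most $C2^{Qi}$, and that their points $y$ satisfy $y\in\Omega_{j-i-1}$ and $N_j(z)\le N_{j-i-1}(y)$. Integrating \eqref{moment}, we obtain
\[
Z_{j+n}\le2^{-1+M/n}\Big(Z_j+C\varepsilon\sum_{i\ge1}2^{-i}Z_{j-i}\Big)\qquad(j\ge j_0).
\]
Since $\beta t'\le1/2$, the bound $Z_j\le C_02^{-\beta t'j}$ propagates by induction as soon as
\[
2^{-1+M/n}(1+3C\varepsilon)\le2^{-t'/t}.
\]
This holds if we choose $\varepsilon$ small and then $n$ large. So for every $t''<t'$, the series $\sum_{j\geq0}(2^{t''j}N_j)^\beta$ is integrable on $F$. As $\nu(B(x,r_j))\le N_j(x)$, the lower local dimension is at least $t'$ almost everywhere on $F$.
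\end{proof}

\section{Optimality of the hypoelliptic wave cone}\label{sec6}

Consider the enlarged operator
\begin{equation}\label{enlarged}
\widetilde\A(\mu,(f_I))=\A^k\mu-\sum_{|I|\le k}X^If_I .
\end{equation}
The scalar system it associates with the vector $(\lambda,0)$ is $\B_\lambda$.

\begin{proof}[Proof of Theorem \ref{converse}(a)]
If $\nu$ exists, Corollary \ref{cones}(a) for $\widetilde\A$ gives $\lambda\in\Lambda_\A^H$. For the other implication we construct a Gaussian version of a Riesz product.

By (R), there are a non-trivial irreducible $\Pi$ and a smooth unit vector $v$ with $\Pi(\B_\lambda)v=0$. By Schur's lemma, the last layer of $\g$ on which $\Pi$ is non-zero contains an element $W$ with $\Pi(W)=i\,\mathrm{Id}$. Since $\Pi(W)^{4p}=\mathrm{Id}$, for every $p\ge1$ each smooth vector can be written as $\sum_{|I|=p}\Pi(X^I)v_I$ with smooth $v_I$.

Let $\mathcal W$ be an isonormal Gaussian process on the real Hilbert space underlying $\Pi$. For a smooth vector $v'$, the field $G_{v'}(x)=\mathcal W(\Pi(x)v')$ has a smooth version, and $X_iG_{v'}=G_{\Pi(X_i)v'}$. Thus $\B_\lambda G_v=0$, and each $G_v(x)$ is a standard Gaussian. By the Leibniz rule, for $\phi\in C_c^\infty$, $p\ge1$ and $t>0$,
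\begin{equation}\label{oscillate}
\phi\cdot(G_{v'}\circ\delta_t)=t^{-p}\sum_{|I|\le p}X^I\phi_I,
\end{equation}
where each $\phi_I$ is a sum of products of derivatives of $\phi$ with fields $G_{v''}\circ\delta_t$. In particular $\EE\|\phi_I\|_{L^1}$ is bounded independently of $t$.

Take $\nu_0\in C_c^\infty$ with integral one and independent copies $G^n$ of $G_v$, and set
\[
\nu_n=\nu_{n-1}\big(1+n^{-1/2}\,G^n\circ\delta_{t_n}\big).
\]
For a standard Gaussian $G$ and small $a$, we have $\EE|1+aG|\le1+Ca^4$ and $\EE|1+aG|^{1/2}\le1-ca^2$. So, for any deterministic choice of the $t_n$,
\begin{equation}\label{riesz}
\sup_n\EE\|\nu_n\|_{L^1}<\infty,\qquad\EE\int|\nu_n|^{1/2}\to0 .
\end{equation}

Having fixed $t_1,\dots,t_n$, choose $K_n\ge\max\{1,K_{n-1}\}$ with $\mathbb P(\|\nu_n\|_{C^1}>K_n)\le2^{-n}$. Since $\B_\lambda G^{n+1}=0$, the Leibniz expansion of $\B_\lambda(\nu_{n+1}-\nu_n)$ contains only powers of $t_{n+1}$ smaller than $k$. By \eqref{oscillate} with $p=1$ and $p=k$, we can take $t_{n+1}$ so large that
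\begin{gather*}
\EE\|\nu_{n+1}-\nu_n\|_{(C^1)^*}\le2^{-n-2}/K_n,\\
\B_\lambda(\nu_{n+1}-\nu_n)=\sum_{|I|\le k}X^If_{I,n},\qquad\EE\|f_{I,n}\|_{L^1}\le2^{-n}.
\end{gather*}
Almost surely, $\nu_n$ then converges in $(C^1)^*$ to a distribution $\nu$ satisfying the required equation, and
\begin{equation}\label{fast}
(1+\|\nu_n\|_{C^1})\,\|\nu-\nu_n\|_{(C^1)^*}\to0 .
\end{equation}
By \eqref{riesz} and Fatou's lemma, $\nu$ is almost surely a finite measure, and $\nu_n\to0$ in measure along a subsequence. Since $\EE|\nu(\GG)-1|\le1/2$, we can fix such a realization with $\nu\ne0$.

Along that subsequence, $\nu_n/(1+\nu_n^2)\to0$ in $L^1$. By \eqref{fast}, $(1+\nu_n^2)^{-1}\nu\to0$ in $\mathscr D'$. So the bounded functions $(1+\nu_n^2)^{-1}$ tend to $0$ weakly-$*$ in $L^\infty(|\nu|)$. They also tend to $1$ in Haar measure. Hence $\nu$ has no absolutely continuous part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}(b)]
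On $\mathbb H^1\times\RR$ use coordinates in which $X=\partial_x$, $Y=\partial_y+x\partial_t$, $T=[X,Y]=\partial_t$ and $Z=\partial_z$. Consider the homogeneous system of order four
\[
\B=\big((X^2+Y^2-Z^2)^2,\ T^2+Z^4\big)
\]
acting on scalar functions. It annihilates the bounded function $e^{-x^2/2+i(t+z)}$, so $\B^*\B$ is not hypoelliptic, by (L). Part (a) gives a free measure for the enlarged operator \eqref{enlarged} whose singular part is non-zero and has polar $\pm(1,0)$. It remains to show that every tempered measure $\tau\ge0$ with $\B\tau=0$ is absolutely continuous.

If we test $\tau$ against a function in $C_c^\infty$ of $(t,z)$, we get a measure on $\RR^2$. By the first equation, its bilaplacian is a sum of derivatives of order at most three of measures, so it is locally integrable. We can therefore disintegrate $\tau$ with respect to $dx\,dy$. Almost every fibre is a positive tempered solution $v$ of $(\partial_t^2+\partial_z^4)v=0$, and it suffices to prove that such a $v$ is absolutely continuous.

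Let $w=\phi v$, where $\phi\ge0$ is a Schwartz function with spectrum in the open unit disc. Then $\widehat w$ is bounded and supported in $\Gamma\cup(-\Gamma)$, where $\Gamma$ is the unit neighbourhood of the parabola $\{(\xi,\xi^2)\}$. Suppose that $a_1=a_2+a_3$ with $a_l\in\Gamma$ near $(\xi_l,\xi_l^2)$. Then $\xi_1=\xi_2+\xi_3+O(1)$ and $\xi_1^2=\xi_2^2+\xi_3^2+O(1)$, so that
\[
|\xi_2\xi_3|\le C(1+|\xi_2|+|\xi_3|).
\]
Consequently, if $\Gamma'$ is $\Gamma$ minus a large closed disc, the set $(\Gamma'-\Gamma')\cap(\Gamma\cup(-\Gamma))$ is bounded. For $\widehat p\in C_c^\infty(\Gamma')$, Parseval's formula then gives $\int|p|^2\,dw\le C\|p\|_{L^2}^2$. Since $w\ge0$, the Cauchy--Schwarz inequality yields $|\int p\,dw|\le C\|p\|_{L^2}$. As $w$ is real, this shows that $\widehat w\in L^2(\pm\Gamma')$, and so $w\in L^2$. Translating $\phi$, we conclude that $v$ is absolutely continuous.
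\end{proof}

\appendix
\section{Differentiation and a square function estimate}\label{app}

\begin{proof}[Proof of Lemma \ref{diff}]
By the $5r$-covering theorem, for every finite measure $\varrho\ge0$ the set where $\sup_{r\le1}\varrho(B(x,r))/\nu(B(x,5r))>t$ has $\nu$-measure at most $\varrho(\GG)/t$. Apply this to $\sigma$ and to $|f-\phi|\nu$, with continuous $\phi$ tending to $f$ in $L^1(\nu)$. This gives \eqref{lebesgue}.

By Egorov's theorem, $\{|f-\lambda_0|<\varepsilon\}$ is exhausted, up to a null set, by compact sets $F$ on which \eqref{lebesgue} is uniform. Suppose that $r$ is small and $\dist(x,F)\le r$. Applying \eqref{lebesgue} at a nearest point of $F$, with radius $(n+1)r$, we get
\[
\int_{B(x,nr)}|f-\lambda_0|\,d\nu+r\sigma(B(x,nr))\le2\varepsilon\,\nu(B(x,(5n+6)r)).
\]
So $\varepsilon=(2n)^{-1}(5n+6)^{-Q-1}$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{square}]
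Constants may depend on $n$ and $L$. If $d(x,y)<nr$, then $\nu(B(y,nr))\le CN(x,r)$. By Fubini's theorem,
\[
\int\frac{r\,\sigma(B(x,nr))}{N(x,r)}\,d\nu(x)\le Cr\,\sigma(\GG).
\]
Since $\min\{1,a\}^2\le a$, this takes care of the second term in $\omega_n$.

For the first term we use adjacent dyadic systems \cite[Theorems 2.2 and 4.1]{HK}. There are $b\in(0,1)$ and finitely many sequences of nested Borel partitions of $\GG$, whose cubes of generation $l$ have diameter comparable to $b^l$, such that every ball lies in a cube of comparable diameter from one of them.

Let $S\supset B(x,nr)$ be such a cube, of generation $l$. We may assume $\nu(S)>0$. Let $f_S$ be the $\nu$-average of $f$ on $S$, and let $\Delta_p$ be the martingale differences of that system with respect to $\nu$. If $\varphi$ is admissible for $\|\cdot\|_n$, then $\phi=\varphi\circ T^{x,r}$ is $C/r$-Lipschitz, so $|\Delta_p\phi|\le Cb^{p-l}$. By orthogonality and the Cauchy--Schwarz inequality,
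\[
\Big|\int\phi\,(f-f_S)\,d\nu\Big|^2=\Big|\sum_{p>l}\int_S\Delta_p\phi\,\Delta_pf\,d\nu\Big|^2
\le C\nu(S)\sum_{p>l}b^{p-l}\int_S|\Delta_pf|^2\,d\nu .
\]
Divide by $N(x,r)^2\ge\nu(S)^2/C$ and integrate over the points $x\in S$ to which $S$ is assigned. Each cube is used for boundedly many radii $r=L^{-j}$. Summing over the cubes of one system therefore gives at most $C\sum_p\|\Delta_pf\|^2_{L^2(\nu)}\le C\nu(\GG)$.
\end{proof}

\end{document}
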